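\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Feedback arc sets in vertex-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Suppose that a digraph has no directed cycles shorter than $g$, and has
$\gamma$ pairs of nonadjacent vertices. Sullivan conjectured that it can be
made acyclic by deleting at most $2\gamma/(g(g-3))$ arcs. We prove this for
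vertex-transitive digraphs and all sufficiently large $g$. Equality holds
only for the lexicographic powers of the directed $g$-cycle.

We also prove a stability version with the optimal constant, and show that
for digraphs with a primitive automorphism group the bound can, essentially,
be halved.
\end{abstract}

\maketitle

\section{Background and summary of results}\label{s:intro}

Several well-known conjectures of extremal graph theory express the idea that
a digraph without short directed cycles is either sparse or close to acyclic.
The one studied here can be described as follows.

All digraphs are finite, without loops or parallel arcs. The \emph{girth} of
a digraph $\Gam$ is the length of its shortest directed cycle (infinite if
there is none). Let $\beta(\Gam)$ be the least number of arcs whose deletion
makes $\Gam$ acyclic, and let $\gamma(\Gam)$ be the number of unordered pairs
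of distinct nonadjacent vertices. How large can $\beta(\Gam)$ be, given
$\gamma(\Gam)$ and the girth?

Chudnovsky, Seymour, and Sullivan~\cite{CSS} proved that
$\beta\le\gamma$ if the girth is at least $4$, and conjectured that
$\beta\le\gamma/2$. Sullivan~\cite{S} conjectured, more generally, that every
digraph of girth at least $g\ge4$ satisfies
\begin{equation}\label{e:conj}
  \beta(\Gam)\le\frac{2\gamma(\Gam)}{g(g-3)}.
\end{equation}
For $g=4$ the bound $0.8616\gamma$ is obtained in~\cite{CKLS}. For $g\ge5$,
Liang and Xu~\cite{LX} proved the bound $\gamma/(g-3)$. Fox, Keevash, and
Sudakov~\cite{FKS} found the right order of magnitude, showing that
$\beta\le800\gamma/(g-1)^2$.

The standard examples attaining~\eqref{e:conj} are vertex-transitive. Let
$C_g^0$ be a single vertex, and let $C_g^{k+1}$ consist of $g$ copies of
$C_g^k$, arranged cyclically, together with all arcs from each copy to the
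next. We call these digraphs the \emph{lexicographic powers} of the directed
$g$-cycle.

For vertex-transitive digraphs, the related Caccetta--H\"aggkvist conjecture
is a theorem of Hamidoune~\cite{H}. No counterpart of that theorem seems to
be known for~\eqref{e:conj}; the closest work we are aware of is that of
Nathanson and Sullivan~\cite{NS}, who studied the case $g=4$ for Cayley
digraphs of prime order. Our main result provides such a counterpart for
large girth.

\begin{theorem}\label{t:sul}
There is an absolute constant $g_0$ such that if $g\ge g_0$, and $\Gam$ is a
vertex-transitive digraph of girth at least $g$, then
  $$ \beta(\Gam)\le\frac{2\gamma(\Gam)}{g(g-3)}. $$
Equality holds if and only if $\Gam\cong C_g^k$ for some $k\ge0$.
\end{theorem}

We stress that~\eqref{e:conj} is not proved here for general digraphs, or for
small $g$. The constant $g_0$ is effective, but very large.

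Theorem~\ref{t:sul} follows from a stronger estimate which involves only the
number of vertices.

\begin{theorem}\label{t:order}
If $g\ge g_0$, and $\Gam$ is a vertex-transitive digraph with $n$ vertices
and girth at least $g$, then
  $$ \beta(\Gam)\le\frac{n(n-1)}{g(g-1)}. $$
Equality holds if and only if $\Gam\cong C_g^k$ for some $k\ge0$.
\end{theorem}

Theorem~\ref{t:order}, in turn, is obtained by induction from the following
stability result. Here and below, ``connected'' refers to the underlying
undirected graph, and $\Z_q$ is the cyclic group of order $q$.

\begin{theorem}\label{t:stab}
Suppose that $\eps>0$, and that $g$ is sufficiently large in terms of $\eps$.
Let $\Gam$ be a connected vertex-transitive digraph with $n$ vertices and
girth at least $g$. If
  $$ \beta(\Gam)>\Big(\frac34+\eps\Big)\frac{n^2}{g^2}, $$
then for some $q\ge g$ the vertices can be partitioned into classes $V_i$
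$(i\in\Z_q)$, inducing isomorphic vertex-transitive digraphs, so that every
arc either lies within a class, or goes from some $V_i$ to $V_{i+1}$.
\end{theorem}

A better bound holds when the automorphism group preserves no nontrivial
partition. This covers all vertex-transitive digraphs of prime order.

\begin{theorem}\label{t:prim}
Suppose that $\eps>0$, and that $g$ is sufficiently large in terms of $\eps$.
If $\Gam$ has $n$ vertices and girth at least $g$, and $\Aut(\Gam)$ acts
primitively on the vertices, then
  $$ \beta(\Gam)\le\Big(\frac12+\eps\Big)\frac{n^2}{g^2}+\frac ng. $$
\end{theorem}

None of the constants $3/4$ and $1/2$ can be lowered. For a subset $S$ of a
group $G$, let $\Cay(G,S)$ be the digraph on $G$ with the arcs $x\to xs$,
where $x\in G$ and $s\in S$.

\begin{claim}\label{m:sharp}
Let $g\ge4$.
\begin{itemize}
\item[(i)] The digraphs $C_g^k$ have girth at least $g$ and attain the bounds
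  of Theorems~\ref{t:sul} and~\ref{t:order}.
\item[(ii)] The digraph $\Cay(\Z_{2g},\{1,2\})$ has girth $g$ and
  $\beta\ge3=\frac34n^2/g^2$, but has no partition of the kind described in
  Theorem~\ref{t:stab}.
\item[(iii)] If $p\ge g$ is a prime and $L:=\lfloor(p-1)/(g-1)\rfloor$, then
  $\Cay(\Z_p,[1,L])$ has girth at least $g$ and $\beta\ge L(L+1)/2$.
\end{itemize}
\end{claim}

The proofs treat digraphs of small and of large degree separately. If the
degree is a small fraction of $n/g$, we use ball growing, as in~\cite{FKS}.
Otherwise we use the next proposition, which is the core of the paper. By
Hamidoune's theorem, a Cayley digraph of girth at least $g$ has degree less
than $|G|/(g-1)$. The proposition says that if the degree is any fixed
fraction of this maximum, then the digraph lies over a circulant, with the
generators mapped into an almost one-sided interval. We identify an interval
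of integers with its image in $\Z_q$.

\begin{proposition}\label{p:struct}
For any $\del\in(0,1)$ there is $C>0$ such that the following holds for all
sufficiently large $g$. Suppose that $S$ generates a finite group $G$, that
$|S|\ge\del|G|/g$, and that $\Cay(G,S)$ has girth at least $g$. Then there
are positive integers $q,L$ and a surjective homomorphism
$\psi\colon G\to\Z_q$ with
  $$ L\in\psi(S)\seq[-CL/g,L]\quad\text{and}\quad g-C\le q/L\le Cg. $$
\end{proposition}

For $s\in S$ we regard $\psi(s)$ as an integer in $[-L,L]$. The proposition
implies that cutting the circle $\Z_q$ at a single point destroys nearly all
cycles.

\begin{corollary}\label{c:cut}
In the notation of Proposition~\ref{p:struct}, we have
  $$ \beta(\Cay(G,S))\le\frac{|G|}q\sum_{s\in S}\max\{\psi(s),0\}
                                           +O_\del\big(|G|^2/g^3\big). $$
\end{corollary}

Proposition~\ref{p:struct} belongs to the circle of results stating that
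linear growth forces a cyclic structure; see Wilkie and van den
Dries~\cite{WD}, Benjamini, Finucane, and Tessera~\cite{BFT}, and Tessera and
Tointon~\cite{TT}. We need bounded errors, uniformly in the degree, and we
need to control the directions of the arcs. We therefore give a direct proof.
The counting homomorphism used in it is a finite version of the classical one
for groups with two ends.

The paper is organized as follows. Section~\ref{s:prelim} collects the tools
and verifies Claim~\ref{m:sharp}. Proposition~\ref{p:struct} is proved in
Section~\ref{s:struct}. Section~\ref{s:stab} deals with digraphs of small
degree and proves Corollary~\ref{c:cut} and Theorems~\ref{t:stab}
and~\ref{t:prim}. Theorems~\ref{t:sul} and~\ref{t:order} are deduced in
Section~\ref{s:final}.

\section{Notation and preliminaries}\label{s:prelim}

We use three published results.

\begin{known}[Kemperman~\cite{K}]\label{k:kem}
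Let $A$ and $B$ be finite subsets of a group with $1\in A\cap B$. If $ab=1$
with $a\in A$ and $b\in B$ holds only for $a=b=1$, then $|AB|\ge|A|+|B|-1$.
\end{known}

\begin{known}[Chv\'atal and Szemer\'edi~\cite{CS}]\label{k:cs}
A digraph with $n$ vertices and all out-degrees at least $d\ge1$ has girth at
most $2n/(d+1)$.
\end{known}

\begin{known}[Fox, Keevash, and Sudakov~\cite{FKS}]\label{k:fks}
If $\Gam$ has girth at least $g\ge4$, then
$\beta(\Gam)\le800\gamma(\Gam)/(g-1)^2$.
\end{known}

We need the last theorem only in the following form. If $\Gam$ has girth at
least $g\ge10$, then for every set $U$ of vertices the induced subdigraph
satisfies
\begin{equation}\label{e:fks}
  \beta(\Gam[U])\le500|U|^2/g^2.
\end{equation}

For a subset $S$ of a finite group $G$, write
  $$ S_k:=\{1\}\cup S\cup S^2\cup\dots\cup S^k. $$
The digraph $\Cay(G,S)$ has girth at least $g$ exactly when $1\notin S^k$ for
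$1\le k<g$. In this case, Theorem~\ref{k:kem} applied to $S_{k-1}$ and $S_1$
gives, by induction,
\begin{equation}\label{e:grow}
  |S_k|\ge k|S|+1,\quad 0\le k<g.
\end{equation}
Also, if $2k<g$, then $S_k\cap S_k^{-1}=\{1\}$, whence
\begin{equation}\label{e:half}
  |S_k|\le(|G|+1)/2.
\end{equation}

The passage from vertex-transitive digraphs to Cayley digraphs is standard.
Part (iii) of the next lemma is Hamidoune's theorem.

\begin{lemma}\label{l:lift}
Let $\Gam$ be a vertex-transitive digraph with $n$ vertices, out-degree
$d\ge1$, and girth at least $g$. Fix a vertex $o$, and let $G:=\Aut(\Gam)$,
$K:=\{x\in G\colon xo=o\}$, and $S:=\{x\in G\colon o\to xo\}$. Then
\begin{itemize}
\item[(i)] $SK=S$, $|S|/|G|=d/n$, and $\Cay(G,S)$ has girth at least $g$; if
  $\Gam$ is connected, then $S$ generates $G$;
\item[(ii)] $\beta(\Gam)/n^2\le\beta(\Cay(G,S))/|G|^2$;
\item[(iii)] $(g-1)d\le n-1$.
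\end{itemize}
\end{lemma}

\begin{proof}
We have $x\to y$ in $\Cay(G,S)$ if and only if $xo\to yo$ in $\Gam$. Thus
$\Cay(G,S)$ is obtained from $\Gam$ by replacing each vertex with $|K|$
nonadjacent copies of it. This gives (i).

Choose one copy of each vertex, independently and uniformly. The chosen
elements induce a copy of $\Gam$, and every arc of $\Cay(G,S)$ lies in this
copy with probability $|K|^{-2}$. As $|G|=n|K|$, this gives (ii).

Finally, $S_{g-1}\cap K=\{1\}$, since an element of $S^k\cap K$ yields a
closed directed walk of length $k$ in $\Gam$. By~\eqref{e:grow},
$(g-1)|S|\le|G|-|K|$, which is (iii).
\end{proof}

The next lemma says that if a directed walk can always be steered back into a
small set, then there is a short cycle.

\begin{lemma}\label{l:trap}
Suppose that $S\ne\varnothing$ and $\Cay(G,S)$ has girth at least $g$. Let
$W\seq G$ be nonempty, and let $k\ge0$. If for each $x\in W$ there is
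$u\in S_k$ with $xuS\seq W$, then
  $$ g\le2(k+1)|W|/|S|. $$
\end{lemma}

\begin{proof}
For each $x\in W$ fix such an element $u$, and draw an arc from $x$ to every
element of $xuS$. Either this creates a loop, or Theorem~\ref{k:cs} applies.
Since $|W|\ge|S|$, in both cases we get a cycle of length at most $2|W|/|S|$.
Each of its arcs represents a directed walk in $\Cay(G,S)$ of length between
$1$ and $k+1$.
\end{proof}

It remains to check the examples from Section~\ref{s:intro}.

\begin{proof}[Proof of Claim~\ref{m:sharp}]
(i) A directed cycle in $C_g^{k+1}$ either stays in one copy of $C_g^k$, or
visits all $g$ copies; hence the girth is at least $g$. Write $m:=g^k$. There
are $m^g$ directed cycles with exactly one vertex in each copy. An arc
between copies lies on $m^{g-2}$ of them, so at least $m^2$ such arcs have to
be deleted. Deleting all arcs from one copy to the next destroys every cycle
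not contained in a copy. Thus $\beta(C_g^{k+1})=m^2+g\beta(C_g^k)$. By
induction, $\beta(C_g^k)=n(n-1)/(g(g-1))$, where $n=g^k$. The out-degree is
$(n-1)/(g-1)$, so $2\gamma(C_g^k)=n(n-1)(g-3)/(g-1)$, as required.

(ii) The girth is clearly $g$, and the arcs split into three directed cycles,
so $\beta\ge3$. In a partition as in Theorem~\ref{t:stab}, each class has at
most two vertices. Being vertex-transitive and having no $2$-cycles, the
classes contain no arcs. Then $q$ divides the length of every directed cycle,
whereas there are cycles of lengths $g$ and $g+1$.

(iii) The girth is at least $g$ since $(g-1)L<p$. In any linear order of the
vertices, the $i$th vertex from the end has at least $L-i+1$ out-neighbours
preceding it. Summing over $1\le i\le L$ gives $\beta\ge L(L+1)/2$.
\end{proof}

\section{Proof of Proposition~\ref{p:struct}}\label{s:struct}

Throughout this section $G$, $S$, $\del$, and $g$ are as in the proposition,
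with $g$ large in terms of $\del$. Implied constants depend only on $\del$.
We write $n:=|G|$ and $d:=|S|$, so that by~\eqref{e:grow},
  $$ \del n/g\le d<n/(g-1). $$

Let $T:=S\cup S^{-1}\cup\{1\}$, let $|x|$ be the word length of $x\in G$ with
respect to $T$, and let $\rho(x,y):=|x^{-1}y|$. Left multiplications are
isometries of the metric $\rho$. We denote by $D$ the diameter of $G$, and
put
  $$ B(x,j):=\{y\in G\colon\rho(x,y)<j\},\qquad v(j):=|B(1,j)|. $$

For any $X\seq G$, the function $x\mapsto|Xx\stm X|$ is subadditive, and
takes the same value at $x$ and $x^{-1}$. Since $S_kS\seq S_{k+1}$, it
follows that
\begin{equation}\label{e:fol}
  |S_kx\stm S_k|\le|x|\,\big(|S_{k+1}|-|S_k|\big),\quad x\in G,\ k\ge0.
\end{equation}

We first show that the undirected balls grow linearly.

\begin{lemma}\label{l:lin}
We have $D\ge\del g/60$. If $a,b\ge1$ are integers with $a+b\le D$, then
$v(a+b)\ge v(a)+v(b)$. If $1\le j\le D$, then $v(j)\le C_1jd$, where
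$C_1:=120\del^{-2}$.
\end{lemma}

\begin{proof}
There are at least $g/5$ integers $k\in[g/4,g/2)$, so for one of them
$|S_{k+1}|-|S_k|\le5n/g$. By~\eqref{e:grow} and~\eqref{e:half} we have
$\del n/4\le|S_k|\le2n/3$. Hence the average of $|S_kx\stm S_k|$ over
$x\in G$ is
  $$ |S_k|\,(1-|S_k|/n)\ge\del n/12. $$
Comparing with~\eqref{e:fol}, we obtain $D\ge\del g/60$.

If $a+b\le D$, then translating a geodesic of length $a+b$ we find $x,y$ with
$|x|=b$, $|y|=a$, and $\rho(x,y)=a+b$. The balls $B(x,a)$ and $B(y,b)$ are
disjoint subsets of $B(1,a+b)$, which gives the second assertion. It implies
that $\lfloor D/j\rfloor v(j)\le n$, and therefore
$v(j)\le2jn/D\le C_1jd$.
\end{proof}

Next, we find a bounded scale at which $G$ looks like a line. Let $R:=10^4$.

\begin{lemma}\label{l:line}
There are an integer $h=O(1)$, $h\ge2$, and elements $p_i\in G$ $(|i|\le Rh)$
with $p_0=1$ and $\rho(p_i,p_j)=|i-j|$, such that every $x\in B(1,(R-2)h)$ is
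at distance less than $3h$ from some $p_i$.
\end{lemma}

\begin{proof}
We have $v(2)\ge d$. If $v(Rh)\ge(R+1)v(h)$ holds for
$h=2,2R,\dots,2R^{I-1}$, then
  $$ v(2R^I)/(2R^I)\ge(1+1/R)^I\,d/2. $$
For a suitable $I=O(1)$ this contradicts Lemma~\ref{l:lin}. Hence there is
$h=O(1)$, $h\ge2$, with $v(Rh)<(R+1)v(h)$. By superadditivity,
\begin{equation}\label{e:crit}
  kv(h)\le v(kh)<(k+1)v(h),\quad 1\le k\le R.
\end{equation}

Since $D\ge2Rh$, there is a geodesic $(p_i)_{|i|\le Rh}$ with $p_0=1$. Let
$|x|<(R-2)h$. If $|x|<3h$, we can take $i=0$. Otherwise $kh\le|x|<(k+1)h$
with an integer $k\in[3,R-3]$. Suppose that $x$ is at distance at least $3h$
from both $p_{(k+1)h}$ and $p_{-(k+1)h}$. Then
  $$ B(1,(k-1)h),\quad B(p_{(k+1)h},2h),\quad B(p_{-(k+1)h},2h),
                                                        \quad B(x,h) $$
are pairwise disjoint subsets of $B(1,(k+3)h)$. By the lower bound
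in~\eqref{e:crit}, together they have at least $(k+4)v(h)$ elements. This
contradicts the upper bound in~\eqref{e:crit}.
\end{proof}

For $x\in B(1,(R-2)h)$ we fix an integer $\pi(x)$ with
$\rho(x,p_{\pi(x)})<3h$, taking $\pi(p_i)=i$. By the triangle inequality,
\begin{equation}\label{e:pi}
  \big|\rho(x,p_i)-|\pi(x)-i|\big|<3h,\qquad
  \big|\rho(x,y)-|\pi(x)-\pi(y)|\big|<6h.
\end{equation}
In particular, $|x|$ and $|\pi(x)|$ differ by less than $3h$.

A left multiplication could act on the line either as a translation or as a
reflection. The girth assumption rules out reflections.

\begin{lemma}\label{l:orient}
If $|u|\le500h$ and $|x|\le1000h$, then
  $$ |\pi(ux)-\pi(u)-\pi(x)|<15h. $$
\end{lemma}

\begin{proof}
Let $\ell:=5000h$, and suppose that $|u|,|x|\le1000h$. Since
$\rho(u,up_\ell)=\ell$, by~\eqref{e:pi} there is a unique
$\sig(u)\in\{-1,1\}$ with
  $$ |\pi(up_\ell)-\pi(u)-\sig(u)\ell|<6h. $$
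Since $\rho(ux,up_\ell)=\rho(x,p_\ell)$, the modulus of
$\pi(up_\ell)-\pi(ux)$ differs from $\ell-\pi(x)$ by less than $9h$. The sign
of $\pi(up_\ell)-\pi(ux)$ is $\sig(u)$, because $|\pi(u)|<1003h$ and
$|\pi(ux)|<2003h$. Consequently,
\begin{equation}\label{e:aff}
  |\pi(ux)-\pi(u)-\sig(u)\pi(x)|<15h,\quad |u|,|x|\le1000h.
\end{equation}

If $|u|,|w|\le500h$, we can use~\eqref{e:aff} to estimate $\pi(uwp_{100h})$
in two ways. This gives $100h\,|\sig(uw)-\sig(u)\sig(w)|<60h$, and so
$\sig(uw)=\sig(u)\sig(w)$. It thus suffices to show that $\sig(s)=1$ for all
$s\in S$.

Suppose that $\sig(s)=-1$ for some $s\in S$. By~\eqref{e:grow} and
Lemma~\ref{l:lin}, there is $k=O(1)$ with $|S_k|>v(100h)$. Hence some
directed walk of length at most $k$ starting at $1$ leaves $B(1,100h)$, and
there is $u\in S_k$ with $|u|=100h$. We have $97h<|\pi(u)|<103h$ and
$|\pi(s)|<4h$. By~\eqref{e:aff}, the numbers $\pi(u)$ and $\pi(su)$ have
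opposite signs, and both have modulus between $78h$ and $122h$.

Let $W:=\{x\colon|x|\le200h\}$. Given $x\in W$, choose $w\in\{u,su\}$ so that
$\sig(x)\pi(w)\pi(x)\le0$. As $|\pi(x)|<203h$, we get
$|\pi(x)+\sig(x)\pi(w)|<125h$. By~\eqref{e:aff} and~\eqref{e:pi},
$|xw|<143h$, and hence $xwS\seq W$. Since $w\in S_{k+1}$ and $|W|=O(d)$,
Lemma~\ref{l:trap} yields $g=O(1)$, a contradiction.
\end{proof}

We now replace the approximate homomorphism $\pi$ with an exact one.

\begin{lemma}\label{l:hom}
There are positive integers $q,L$ with $2L<q$, and a surjective homomorphism
$\psi\colon G\to\Z_q$, such that $L\in\psi(S)$ and
  $$ S\seq\psi^{-1}([-L,L])\seq B(1,30h). $$
\end{lemma}

\begin{proof}
Put $f(x):=1$ if $\pi(x)>0$, and $f(x):=0$ if $\pi(x)\le0$. For $|u|\le200h$
define
  $$ \phi(u):=\sum_{|x|\le600h}\big(f(ux)-f(x)\big). $$
By Lemma~\ref{l:orient}, if $|x|\le1000h$ and $f(ux)\ne f(x)$, then
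$|\pi(x)|<218h$, and so $|x|<221h$. The range of summation can therefore be
replaced with any set lying between $B(1,221h)$ and $B(1,1000h)$. In
particular, it can be replaced with its left translate by any $w$ with
$|w|\le200h$. Writing
  $$ f(uwx)-f(x)=\big(f(uwx)-f(wx)\big)+\big(f(wx)-f(x)\big), $$
we conclude that
\begin{equation}\label{e:add}
  \phi(uw)=\phi(u)+\phi(w)\quad\text{whenever}\ |u|,|w|,|uw|\le200h.
\end{equation}

If $\pi(u)\ge20h$, then all summands in the definition of $\phi(u)$ are
nonnegative, and the one with $x=1$ is positive. If $\pi(u)\le-20h$, then all
of them are nonpositive, and the one with $x=p_1$ is negative. Thus
\begin{equation}\label{e:sign}
  \phi(u)\pi(u)>0\quad\text{whenever}\ |u|\le200h\ \text{and}\
                                                      |\pi(u)|\ge20h.
\end{equation}

Let $t\in T$ be an element at which $\phi$ attains its maximum $M$ over $T$.
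By~\eqref{e:add} and~\eqref{e:sign} we have $M>0$, and $|\phi|\le M$ on $T$.
Consider the symmetric set
  $$ Z:=\{u\in G\colon|u|\le100h,\ |\phi(u)|\le M\}\supseteq T. $$
If $30h\le|u|\le100h$, then $|\pi(u)|>27h$. By~\eqref{e:pi}, both $\pi(ut)$
and $\pi(ut^{-1})$ then have the sign of $\pi(u)$ and modulus exceeding
$20h$. By~\eqref{e:sign}, the numbers $\phi(u)+M$ and $\phi(u)-M$ are nonzero
and of the same sign, so $u\notin Z$. Hence $Z\seq B(1,30h)$. It follows that
\begin{equation}\label{e:closed}
  uw\in Z\quad\text{whenever}\ u,w\in Z\ \text{and}\ |\phi(u)+\phi(w)|\le M.
\end{equation}

By~\eqref{e:closed}, the set $H:=\{u\in Z\colon\phi(u)=0\}$ is a subgroup.
It is normalized by every element of $T$, and so is normal in $G$. Choose
$z\in Z$ with the least positive value of $\phi$. If $u\in Z$ and
$\phi(u)>0$, then $z^{-1}u\in Z$ and $0\le\phi(z^{-1}u)<\phi(u)$. Iterating,
we get $u\in z^jH$ and $\phi(u)=j\phi(z)$ for some $j\ge1$. In particular,
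$M=L\phi(z)$ with an integer $L\ge1$. Using symmetry and~\eqref{e:closed}, we
obtain
  $$ Z=\bigcup_{|j|\le L}z^jH. $$
These $2L+1$ cosets are distinct, since $\phi$ takes distinct values on them.

As $T\seq Z$, the quotient $G/H$ is cyclic and generated by $zH$. Let $q$ be
its order, and let $\psi\colon G\to\Z_q$ be the homomorphism with kernel $H$
and $\psi(z)=1$. Then $Z=\psi^{-1}([-L,L])$ and $\psi(t)=L$. One of
$t,t^{-1}$ lies in $S$, so after replacing $\psi$ with $-\psi$ if necessary,
we have $L\in\psi(S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:struct}]
Let $q,L,\psi$ be as in Lemma~\ref{l:hom}, and put $m:=n/q$ and
$Z:=\psi^{-1}([-L,L])$. Fix $s_0\in S$ with $\psi(s_0)=L$. We have
  $$ d\le|Z|=(2L+1)m\le v(30h)=O(d). $$
Since $q/L=n/(Lm)$, this shows that $q/L\le3n/d\le3g/\del$. It also shows
that $g=O(q/L)$, so that $q>4L$.

Suppose that $\psi(s)=-b$ with $s\in S$ and $1\le b\le L$. Let
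$W:=\psi^{-1}([-2L,2L])$; thus $|W|=O(d)$. Any $x\in W$ with $\psi(x)<-L$ is
moved into $Z$ by one multiplication by $s_0$. Any $x\in W$ with $\psi(x)>L$
is moved into $Z$ by at most $\lceil L/b\rceil$ multiplications by $s$. As
$ZS\seq W$, Lemma~\ref{l:trap} gives $g=O(L/b)$. This proves that
$\psi(S)\seq[-CL/g,L]$ for a suitable $C$.

It remains to show that $g\le q/L+O(1)$. Let $k_0:=\lceil900C_1h\rceil$.
Since $|S_{2k_0}|\le v(2k_0+1)\le3C_1k_0d$, there is $k\in[k_0,2k_0)$ with
$|S_{k+1}|-|S_k|\le3C_1d$. Write $X:=S_k$. By~\eqref{e:fol}
and~\eqref{e:grow},
  $$ |Xz\stm X|\le90C_1hd\le|X|/10,\quad z\in Z. $$
Summing over $z\in Z$, we find $x\in X$ with $|xZ\stm X|\le|Z|/10$.

Let $y\in G$ satisfy $\psi(y)\in2\psi(x)+[-L,L]$. There are at least
$(L+1)m>|Z|/2$ factorizations $y=u_1u_2$ with $u_1,u_2\in xZ$. At most
$|Z|/5$ of them have a factor outside $X$. Hence $y\in X^2\seq S_{2k}$.

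The residues $-jL$ with $1\le j\le\lceil q/L\rceil$ meet every interval of
$2L+1$ consecutive residues in $\Z_q$. So $s_0^{-j}\in S_{2k}$ for one of
these values of $j$. This gives a closed directed walk of positive length at
most $j+2k$, and therefore $g\le q/L+2k+1$.
\end{proof}

\section{Proof of Theorems~\ref{t:stab} and~\ref{t:prim}}\label{s:stab}

We begin with digraphs of small degree, for which no symmetry is needed.

\begin{lemma}\label{l:sparse}
Suppose that $\Gam$ has $n$ vertices and girth at least $g\ge30$. If all
in-degrees and out-degrees are at most $10^{-7}n/g$, then
$\beta(\Gam)\le n^2/(2g^2)$.
\end{lemma}

\begin{proof}
Write $\del:=10^{-7}$ and $\theta:=1/80$. We claim that every set $U$ of at
least three vertices has a nonempty subset $P$, with $|P|\le2|U|/3$, such
that at most $\theta|P|n/g^2$ arcs go from $P$ to $U\stm P$, or at most that
many go from $U\stm P$ to $P$.

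Fix $w\in U$ and let $k:=\lfloor(g-1)/2\rfloor$. In $\Gam[U]$, the out-ball
and the in-ball of radius $k$ around $w$ meet only in $w$. Reversing all arcs
if necessary, we assume that the out-ball has at most $(|U|+1)/2\le2|U|/3$
vertices. Let $b_j$ be the size of the out-ball of radius $j$, and let $e_j$
be the number of arcs of $\Gam[U]$ leaving it. Put $\tau:=\sqrt{\theta n}/g$.
If the claim fails, then $e_j>\tau^2b_j$ for all $0\le j<k$. In particular,
$b_j\ge b_1>\tau^2$ for $j\ge1$.

For $1\le j<k$ we have
  $$ \tau^2b_j<e_j\le(b_j-b_{j-1})(b_{j+1}-b_j)
                                       \le(b_{j+1}-b_{j-1})^2/4. $$
If $b_{j+1}\le4b_j$, this gives $\sqrt{b_{j+1}}-\sqrt{b_{j-1}}>2\tau/3$. If
$b_{j+1}>4b_j$, the same difference exceeds $\sqrt{b_j}>\tau$. Hence, with
$i:=\lceil g/10\rceil$,
  $$ b_{2i}\ge(2\tau i/3)^2\ge\theta n/225. $$
On the other hand, $e_j\le(b_{j+1}-b_j)\del n/g$ by the degree assumption,
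whence $b_{j+1}\ge(1+\theta/(\del g))b_j$. Since $k-2i\ge g/5$, we obtain
  $$ b_k\ge\Big(1+\frac\theta{5\del}\Big)\frac{\theta n}{225}>n. $$
This contradiction proves the claim.

Starting with the whole vertex set, we apply the claim repeatedly to split
the parts, as long as there is a part with more than $\max\{2,n/2000\}$
vertices. At each step we delete the arcs between $P$ and $U\stm P$ in the
direction given by the claim, and charge $\theta n/g^2$ to each vertex of
$P$. As $(2/3)^{19}<1/2000$, no vertex is charged more than $19$ times. Thus
fewer than $n^2/(4g^2)$ arcs are deleted.

Every remaining directed cycle lies within one of the final parts. Parts with
at most two vertices are acyclic. By~\eqref{e:fks}, all other parts can be
made acyclic by deleting a total of at most
$500\cdot(n/2000)\cdot n/g^2=n^2/(4g^2)$ arcs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cut}]
Write $n:=|G|$ and $m:=n/q$, so that $Lm\le n/(g-C)$. For a vertex $x$ we
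represent $\psi(x)$ by an integer in $[0,q-1]$. Split $[0,q-1]$ into
intervals, each containing between $L$ and $2L$ integers; there are at most
$q/L\le Cg$ of them. Their preimages form an ordered partition of $G$.

First, delete the arcs $x\to xs$ with $\psi(s)>0$ and
$\psi(x)+\psi(s)\ge q$. Their number is $m\sum_{s\in S}\max\{\psi(s),0\}$.

Next, delete the arcs $x\to xs$ with $\psi(s)<0$ whose ends lie in different
parts. Put $b:=CL/g$. There are at most $bm$ elements $s\in S$ with
$\psi(s)<0$, and in each part at most $bm$ vertices can be the tail of such
an arc. So at most $Cg(bm)^2=O_\del(n^2/g^3)$ arcs are deleted.

Every remaining arc lies within a part or goes to a later part. Each part has
at most $2Lm=O_\del(n/g)$ vertices. By~\eqref{e:fks}, deleting
$O_\del(n^2/g^3)$ further arcs makes all parts acyclic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:stab} and~\ref{t:prim}]
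Let $d$ be the out-degree of $\Gam$, which is also its in-degree. If
$d\le10^{-7}n/g$, then by Lemma~\ref{l:sparse} the assumption of
Theorem~\ref{t:stab} fails and the conclusion of Theorem~\ref{t:prim} holds.
We therefore assume that $d>10^{-7}n/g$. Then $\Gam$ is connected in the
setting of Theorem~\ref{t:prim} too, as its components form an invariant
partition.

Let $o,G,K,S$ be as in Lemma~\ref{l:lift}, and apply
Proposition~\ref{p:struct} with $\del=10^{-7}$. Write $H:=\ker\psi$ and
$m:=|H|$. Since $L\in\psi(S)$ and $SK=S$, we have $\psi(K)\seq[-2L,0]$. As
$\psi(K)$ is a subgroup and $q>4L$, it follows that $K\seq H$.
Lemma~\ref{l:lift} and Corollary~\ref{c:cut} give
\begin{equation}\label{e:main}
  \frac{\beta(\Gam)}{n^2}
    \le\frac1{q^2m}\sum_{s\in S}\max\{\psi(s),0\}+O(g^{-3})
    \le\frac{L(L+1)}{2q^2}+O(g^{-3}),
\end{equation}
where $L/q\le1/(g-C)$.

Suppose that $G$ is primitive. The normal subgroup $H$ is not transitive,
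since otherwise $G=HK=H$. Hence $H$ is trivial, so is $K$, and $q=|G|=n$. Now
\eqref{e:main} reads $\beta(\Gam)\le L(L+1)/2+O(n^2/g^3)$ with $L\le n/(g-C)$.
This proves Theorem~\ref{t:prim}.

Now suppose that $\beta(\Gam)>(3/4+\eps)n^2/g^2$. For $L\ge2$ we have
$L(L+1)/2\le3L^2/4$, so~\eqref{e:main} forces $L=1$. Since $CL/g<1$, we get
$\psi(S)\seq\{0,1\}$. Let $S':=S\cap\psi^{-1}(1)$. The first inequality
in~\eqref{e:main} shows that $|S'|>m/2$. For any $y\in\psi^{-1}(2)$, the sets
$S'$ and $y(S')^{-1}$ lie in the coset $\psi^{-1}(1)$ of size $m$, and
therefore intersect. Thus $(S')^2=\psi^{-1}(2)$, whence $(S')^q=H\ni1$. It
follows that $q\ge g$.

Finally, let $V_i:=\{xo\colon\psi(x)=i\}$ for $i\in\Z_q$. As $K\seq H$, these
sets partition the vertices. They are the orbits of $H$, and $G$ permutes
them transitively. Hence they induce isomorphic vertex-transitive digraphs.
Since $\psi(S)\seq\{0,1\}$, every arc lies within a class or goes to the next
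class. This proves Theorem~\ref{t:stab}.
\end{proof}

\section{Proof of Theorems~\ref{t:sul} and~\ref{t:order}}\label{s:final}

Choose $g_0\ge4$ so that Theorem~\ref{t:stab} with $\eps=1/20$ holds for all
$g\ge g_0$.

\begin{proof}[Proof of Theorem~\ref{t:order}]
By Claim~\ref{m:sharp}, the digraphs $C_g^k$ attain the bound. We prove the
bound, and that there are no other cases of equality, by induction on $n$.

If $\Gam$ has no arcs, then the inequality holds, and is strict unless $n=1$.
Otherwise $\Gam$ contains a directed cycle, so $n\ge g$. If $\Gam$ is
disconnected, then its components are vertex-transitive and have the same
size $m<n$. By the induction hypothesis,
  $$ \beta(\Gam)\le\frac nm\cdot\frac{m(m-1)}{g(g-1)}
                                          <\frac{n(n-1)}{g(g-1)}. $$
The inequality is also strict if $\beta(\Gam)\le\frac45n^2/g^2$, because
$n/g\le(n-1)/(g-1)$.

In the remaining case, Theorem~\ref{t:stab} gives a partition into $q\ge g$
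classes of size $m:=n/q$. Delete all arcs from one class to the next. Every
surviving directed cycle then lies within a class. By the induction
hypothesis,
  $$ \beta(\Gam)\le m^2+\frac{qm(m-1)}{g(g-1)}
       \le\frac{q(q-1)m^2+qm(m-1)}{g(g-1)}=\frac{n(n-1)}{g(g-1)}. $$
If equality holds, then $q=g$ and the classes attain the bound, so they all
induce the same digraph $C_g^k$. Moreover, as we could have started by
deleting the arcs between any two consecutive classes, all $m^2$ arcs from
each class to the next are present. Hence $\Gam\cong C_g^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sul}]
Let $\Gam$ have $n$ vertices and out-degree $d$. By Lemma~\ref{l:lift}(iii),
$d\le(n-1)/(g-1)$. As $\Gam$ has no $2$-cycles,
  $$ 2\gamma(\Gam)=n(n-1-2d)\ge n(n-1)\,\frac{g-3}{g-1}. $$
Combining this with Theorem~\ref{t:order}, we get
  $$ \beta(\Gam)\le\frac{n(n-1)}{g(g-1)}\le\frac{2\gamma(\Gam)}{g(g-3)}. $$
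If equality holds, then $\Gam\cong C_g^k$ by Theorem~\ref{t:order}. The
converse is Claim~\ref{m:sharp}(i).
\end{proof}

\begin{thebibliography}{CKLS}

\bibitem[BFT]{BFT} I.~Benjamini, H.~Finucane, and R.~Tessera, \emph{On the
  scaling limit of finite vertex transitive graphs with large diameter},
  Combinatorica \textbf{37} (2017), 333--374.

\bibitem[CKLS]{CKLS} K.~Chen, S.~Karson, D.~Liu, and J.~Shen, \emph{On the
  Chudnovsky--Seymour--Sullivan conjecture on cycles in triangle-free
  digraphs}, Electron. J. Linear Algebra \textbf{28} (2015), 117--123.

\bibitem[CSS]{CSS} M.~Chudnovsky, P.~Seymour, and B.~Sullivan, \emph{Cycles
  in dense digraphs}, Combinatorica \textbf{28} (2008), 1--18.

\bibitem[CS]{CS} V.~Chv\'atal and E.~Szemer\'edi, \emph{Short cycles in
  directed graphs}, J. Combin. Theory Ser. B \textbf{35} (1983), 323--327.

\bibitem[FKS]{FKS} J.~Fox, P.~Keevash, and B.~Sudakov, \emph{Directed graphs
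  without short cycles}, Combin. Probab. Comput. \textbf{19} (2010),
  285--301.

\bibitem[H]{H} Y.~O.~Hamidoune, \emph{An application of connectivity theory
  in graphs to factorizations of elements in groups}, European J. Combin.
  \textbf{2} (1981), 349--355.

\bibitem[K]{K} J.~H.~B.~Kemperman, \emph{On complexes in a semigroup},
  Indag. Math. \textbf{18} (1956), 247--254.

\bibitem[LX]{LX} H.~Liang and J.-M.~Xu, \emph{Minimum feedback arc set of
  $m$-free digraphs}, Inform. Process. Lett. \textbf{113} (2013), 260--264.

\bibitem[NS]{NS} M.~B.~Nathanson and B.~D.~Sullivan, \emph{Heights in finite
  projective space, and a problem on directed graphs}, Integers \textbf{8}
  (2008), A13.

\bibitem[S]{S} B.~D.~Sullivan, \emph{Extremal problems in digraphs}, Ph.D.
  thesis, Princeton University, 2008.

\bibitem[TT]{TT} R.~Tessera and M.~Tointon, \emph{A finitary structure
  theorem for vertex-transitive graphs of polynomial growth}, Combinatorica
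  \textbf{41} (2021), 263--298.

\bibitem[WD]{WD} A.~J.~Wilkie and L.~van den Dries, \emph{An effective bound
  for groups of linear growth}, Arch. Math. \textbf{42} (1984), 391--396.

\end{thebibliography}

\end{document}
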